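\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\title[Models of Commensurators without Compactness]{Topological Models of Abstract Commensurators without Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem*{introtheorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{fact}{Fact}

\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\id}{id}
\newcommand{\HMod}{\mathcal{E}}
\newcommand{\Sol}{\mathsf{Sol}}
\newcommand{\fidx}{\leq_f}
\newcommand{\nfidx}{\trianglelefteq_f}
\newcommand{\from}{\colon}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
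\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\begin{abstract}
Let $X$ be a $K(G,1)$ and let $\wh X$ be the limit of its finite covers. For compact $X$, the group of pointed homotopy equivalences of $\wh X$ is known to be the abstract commensurator $\Comm(G)$. We remove compactness and prove this for every finitely generated group. If moreover $X$ is a Hilbert manifold, then $\Comm(G)$ is the pointed mapping class group of $\wh X$, as in Odden's theorem for surfaces. For an arbitrary group, $\Comm(G)$ is the subgroup of classes with a uniformly continuous representative. This subgroup can be proper, already when $G\leq\QQ$. We determine exactly the groups for which every map from $\wh X$ to an aspherical full solenoid comes from a virtual homomorphism.
\end{abstract}

\maketitle

\section{Introduction}

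The isomorphisms between finite-index subgroups of a group $G$, taken up to agreement on a smaller finite-index subgroup, form the abstract commensurator $\Comm(G)$. The automorphism group $\Aut(G)$ has a topological model that is valid for every group: it is the group $\HMod(X,\ast)$ of pointed self-homotopy equivalences of $X=K(G,1)$, up to pointed homotopy. Belk and Forrest \cite{BF} and Bering and Studenmund \cite{BS} found a counterpart for $\Comm(G)$. It uses the \emph{full solenoid} $\wh X$, the inverse limit of the connected pointed finite covers of $X$. They proved that
\begin{equation}\label{eq:model}
\HMod(\wh X,\ast)\cong\Comm(G)
\end{equation}
when $X$ is a \emph{compact} $K(G,1)$.

Compactness enters their proofs through the continuity theorem of shape theory, and it is a strong restriction. It forces $G$ to be finitely presented, torsion-free, and of finite cohomological dimension. It thus excludes Grigorchuk's group and Thompson's group $F$, whose commensurators are among the motivating examples in \cite{BS}, and passing to a finite-index subgroup does not help. This article determines what happens without compactness.

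\subsection{Statement of results}
Maps and homotopies between pointed spaces are pointed unless we say otherwise. As in \cite{BS}, a space is \emph{unloopable} if it is path-connected, locally path-connected, and semi-locally simply connected. We call such a space \emph{aspherical} if it has the pointed homotopy type of a CW complex with contractible universal cover. A group has \emph{countable cofinality} if it is the union of a strictly increasing sequence of subgroups. A countable group has countable cofinality exactly when it is not finitely generated.

\begin{introtheorem}[\ref{thm:main}]
Let $(X,\ast)$ be an unloopable space whose fundamental group $G$ is finitely generated or, more generally, does not have countable cofinality. There is a natural homomorphism
\[ C\from\HMod(\wh X,\ast)\to\Comm(G), \]
and it is an isomorphism whenever $X$ is aspherical.
\end{introtheorem}

Once $X$ need not be compact, it can be chosen so that homotopy equivalences improve to homeomorphisms. Write $\Mod(\wh X,\ast)$ for the group of pointed homeomorphisms of $\wh X$ modulo pointed isotopy. Odden \cite{Odden} identified this group with $\Comm(G)$ when $X$ is a closed hyperbolic surface.

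\begin{introtheorem}[\ref{thm:odden}]
Every finitely generated group $G$ is the fundamental group of an aspherical Hilbert manifold $M$, and for each such $M$,
\[ \Mod(\wh M,\ast)\cong\HMod(\wh M,\ast)\cong\Comm(G). \]
\end{introtheorem}

One would like \eqref{eq:model} to hold for all groups, but it does not. If $G$ is the additive group of rationals with squarefree denominator, then $\Comm(G)\cong\QQ^\times$ while $\HMod(\wh X,\ast)$ is uncountable (Example~\ref{ex:rationals}). The statement that does hold for all groups uses the natural uniform structure of $\wh X$. It reduces to \eqref{eq:model} for compact $X$, where continuity is automatically uniform.

\begin{introtheorem}[\ref{thm:uniform}]
Let $X$ be an aspherical CW complex with arbitrary fundamental group $G$. The classes in $\HMod(\wh X,\ast)$ that contain a uniformly continuous map form a subgroup naturally isomorphic to $\Comm(G)$.
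\end{introtheorem}

Theorem~\ref{thm:main}, like its compact predecessors, comes from a classification of all maps between solenoids. For this classification we find the exact hypotheses. Write $BG$ for a CW complex of type $K(G,1)$. A \emph{limit map} $\wh X\to\wh Y$ is one induced by a map from a finite cover of $X$ to $Y$. A \emph{null sequence} in a group is a sequence of nontrivial elements that eventually lies in each finite-index subgroup.

\begin{introtheorem}[\ref{thm:exact}]\leavevmode
\begin{enumerate}
\item Fix $G$. All maps $\wh{BG}\to\wh{BH}$, for all groups $H$, are homotopic to limit maps if and only if the profinite completion of $G$ is finite or $G$ does not have countable cofinality.
\item Fix $H$. All maps $\wh{BG}\to\wh{BH}$, for all groups $G$, are homotopic to limit maps if and only if $H$ has no null sequence.
\end{enumerate}
\end{introtheorem}

For countable residually finite groups, the condition in (1) is precisely finite generation. If only self-equivalences are considered, these conditions are sufficient but not necessary. We settle that problem for countable abelian, torsion-free nilpotent, and free groups in Theorem~\ref{thm:classes}. We have no similarly explicit answer for all countable groups, and Corollary~\ref{cor:borel} shows that no Borel condition can give one.

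Section~\ref{sec:algebra} introduces a category of groups whose morphisms we call solenoidal maps. Section~\ref{sec:solenoids} shows that it is the homotopy category of aspherical full solenoids, with no hypothesis on the groups, and deduces Theorem~\ref{thm:main}. Uniform continuity is treated in Section~\ref{sec:uniform}, the converses in Section~\ref{sec:exotic}, and homeomorphisms in Section~\ref{sec:hilbert}.

\subsection{Relationship with known models}
Belk and Forrest \cite[\S\S7--8]{BF} classify maps between compact aspherical solenoids by morphisms of pro-groups. Bering and Studenmund \cite{BS} construct $C$ for compact Hausdorff unloopable spaces and relate it to quasi-isometries. Recently Hurder and Lukina \cite{HL} extended Odden's theorem to solenoids with a simply connected leaf over closed aspherical manifolds that satisfy a strong form of topological rigidity. The papers \cite{BF,HL} allow general towers of finite covers, whereas we consider only the full solenoid. All three require a compact base. Our Theorems~\ref{thm:main} and~\ref{thm:odden} allow torsion, infinite presentations, infinite cohomological dimension, and the failure of residual finiteness.

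\subsection{Bibliographic remarks}
We replace shape theory by continuous cocycles, starting from McCord's description of a solenoid as a suspension \cite{McCord}. Maps of solenoids were lifted to the covering space of the suspension by Kwapisz \cite{Kwapisz} in dimension one, and classifying maps by cocycles follows the pattern of Haefliger's classifying spaces for groupoids \cite{Haefliger}. Our group $\Aut_{\Sol}(G)$ is a relative of the dynamical commensurator of \cite{HL} and of continuous orbit equivalence \cite{Li}. For finitely generated groups, Proposition~\ref{prop:obstruction} amounts to the observation that a continuous cocycle over an odometer factors through a finite quotient, which was used by Cortez and Medynets \cite{CM}. The cofinality condition is the one in Serre's work on property FA \cite[I.6]{Serre}.

Section~\ref{sec:hilbert} makes the coordinate-switching method of Wong \cite{Wong} and Renz \cite{Renz} equivariant. For Hilbert manifolds themselves, it is classical that homotopic homeomorphisms are isotopic \cite{BH,Chapman}.

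\section{Commensurators and solenoidal maps}\label{sec:algebra}

The symbols $\fidx$ and $\nfidx$ denote finite-index subgroups and finite-index normal subgroups. The profinite completion of $G$ is $\wh G$. We use one letter for an element of $G$ and for its image in $\wh G$, although $G\to\wh G$ need not be injective.

A function from $G$ to a set is \emph{periodic}, with \emph{period} $N\nfidx G$, if it is constant on the cosets of $N$. Equivalently, it is the pullback of a locally constant function on $\wh G$, which is then unique. The \emph{derivatives} of a function $u\from G\to H$ between groups are the functions
\[ D_gu(x)=u(x)^{-1}u(xg),\qquad g\in G. \]
They satisfy
\begin{equation}\label{eq:product}
D_{gh}u(x)=D_gu(x)\,D_hu(xg),\qquad D_{g^{-1}}u(x)=D_gu(xg^{-1})^{-1}.
\end{equation}
Hence the elements $g$ for which $D_gu$ has a given period form a subgroup, as do those for which $D_gu$ is periodic.

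\begin{definition}
A function $u\from G\to H$ with $u(1)=1$ is a \emph{solenoidal map} if
\begin{enumerate}
\item[(S1)] each derivative $D_gu$ is periodic, and
\item[(S2)] $\rho\circ u$ is periodic for each homomorphism $\rho$ from $H$ to a finite group.
\end{enumerate}
Two solenoidal maps are \emph{equivalent} if they agree on a finite-index subgroup. A solenoidal map is \emph{algebraic} if it restricts to a homomorphism on some finite-index subgroup, and \emph{exotic} otherwise.
\end{definition}

By (S1), $D_gu$ comes from a locally constant function $c(\cdot,g)\from\wh G\to H$. By (S2), $u$ induces a continuous map $\varphi\from\wh G\to\wh H$. Since $G$ has dense image in $\wh G$,
\begin{equation}\label{eq:cocycle}
c(\gamma,gh)=c(\gamma,g)\,c(\gamma g,h),\qquad \varphi(\gamma g)=\varphi(\gamma)\,c(\gamma,g)
\end{equation}
for all $\gamma\in\wh G$ and $g,h\in G$. We call $c$ the \emph{cocycle} and $\varphi$ the \emph{completion} of $u$.

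\begin{lemma}\label{lem:category}
Solenoidal maps $u,u'\from G\to H$ are equivalent if and only if $b(x)=u(x)^{-1}u'(x)$ is periodic. Groups and equivalence classes of solenoidal maps form a category $\Sol$ under composition.
\end{lemma}

\begin{proof}
If $b$ has period $N$, then $u=u'$ on $N$. Conversely, suppose $u=u'$ on $N\nfidx G$, and let $T$ be a transversal for $N$. Then $b(nt)=D_tu(n)^{-1}D_tu'(n)$ for $n\in N$ and $t\in T$. So any common period $N'\leq N$ of these finitely many derivatives is a period of $b$.

Let $v\from H\to K$ be solenoidal. By (S2), precomposition with $u$ preserves periodicity, so $v\circ u$ satisfies (S2). It satisfies (S1) because
\begin{equation}\label{eq:chain}
D_g(v\circ u)(x)=\bigl(D_{D_gu(x)}v\bigr)(u(x))
\end{equation}
and the periodic function $D_gu$ takes finitely many values. By (S2) again, $u$ carries some finite-index subgroup of $G$ into any given finite-index subgroup of $H$. Therefore composition respects equivalence.
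\end{proof}

\subsection{Commensurations as algebraic automorphisms}

\begin{lemma}\label{lem:algebraic}\leavevmode
\begin{enumerate}
\item If $u\from G\to H$ is a function with $u(1)=1$ whose derivatives have a common period, then $u$ is an algebraic solenoidal map.
\item Every homomorphism $\phi\from N\to H$ with $N\nfidx G$ extends to such a function.
\item The derivatives of an algebraic solenoidal map have a common period.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $N$ is a common period, then $u(nx)=u(n)D_xu(n)=u(n)u(x)$ for $n\in N$ and $x\in G$. So $u|_N$ is a homomorphism. For $\rho$ as in (S2), the normal core in $G$ of $\ker(\rho\circ u|_N)$ is a period of $\rho\circ u$.

(2) Take a transversal $T\ni1$ and put $u(nt)=\phi(n)$. Then $u(nx)=\phi(n)u(x)$ for all $x\in G$, so $N$ is a period of every derivative.

(3) By (2) and Lemma~\ref{lem:category}, $u(x)=u_0(x)b(x)$ where $u_0$ is as in (1) and $b$ is periodic. Now use $D_gu(x)=b(x)^{-1}D_gu_0(x)\,b(xg)$.
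\end{proof}

\begin{proposition}\label{prop:comm}
For every group $G$, the algebraic classes in $\Aut_{\Sol}(G)$ form a subgroup canonically isomorphic to $\Comm(G)$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:algebraic}(2) gives an injective homomorphism $\Comm(G)\to\Aut_{\Sol}(G)$ whose image consists of algebraic classes. Conversely, let $u$ be algebraic and let $v$ represent its inverse. Choose $N\nfidx G$ on which $u$ is a homomorphism and $v\circ u=\id$. Then choose $N'\nfidx G$ with $v(N')\subseteq N$ on which $u\circ v=\id$. The homomorphism $u|_N$ is injective and its image contains $N'$, so it is a commensuration.
\end{proof}

\begin{definition}
A group $G$ is \emph{rigid} if $\Aut_{\Sol}(G)=\Comm(G)$.
\end{definition}

\subsection{Obstructions to exotic maps}

\begin{lemma}\label{lem:sequence}
Let $P$ be a closed normal subgroup of infinite index in a profinite group $K$. Then some sequence in $K\smallsetminus P$ converges to $1$.
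\end{lemma}

\begin{proof}
The projection $K\to K/P$ has a continuous section sending $1$ to $1$ \cite[Proposition 2.2.2]{RZ}, so we may assume that $P$ is trivial. Every profinite group has a topological generating set $T$ such that each open subgroup contains all but finitely many elements of $T$ \cite[Proposition 2.4.4]{RZ}. If $T$ is infinite, take any sequence of distinct nontrivial elements of $T$. If $T$ is finite, then $K$ is metrizable, and $1$ is not isolated because $K$ is compact and infinite.
\end{proof}

\begin{proposition}\label{prop:obstruction}
Suppose there is an exotic solenoidal map $u\from G\to H$. Then $\wh G$ is infinite, $G$ has countable cofinality, and $H$ contains a null sequence.
\end{proposition}

\begin{proof}
Let $c$ be the cocycle of $u$. For $g\in G$, let $P_g$ be the normal core of the open subgroup
\[ \{\gamma\in\wh G\mid c(\gamma\delta,g)=c(\delta,g)\text{ for all }\delta\in\wh G\}. \]
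Thus $P_g$ is open, and it is the largest normal subgroup on whose cosets $c(\cdot,g)$ is constant. By \eqref{eq:cocycle}, $P_{gh}\supseteq P_g\cap P_h$ and $P_{g^{-1}}=P_g$. The closed normal subgroup $P=\bigcap_gP_g$ has infinite index, since otherwise its preimage in $G$ would be a common period of the derivatives of $u$. In particular $\wh G$ is infinite.

By Lemma~\ref{lem:sequence} there is a sequence $\gamma_n\to1$ in $\wh G\smallsetminus P$. The sets
\[ G_n=\{g\in G\mid\gamma_m\in P_g\text{ for all }m\geq n\} \]
form an increasing sequence of subgroups. They are proper because $\gamma_n\notin P$, and they exhaust $G$ because each $P_g$ is open. So $G$ has countable cofinality.

Since $\gamma_n\notin P$, there are $g_n\in G$, $\delta_n\in\wh G$, and a conjugate $\gamma_n'$ of $\gamma_n$ such that
\[ h_n=c(\gamma_n'\delta_n,g_n)^{-1}c(\delta_n,g_n)\neq1. \]
Let $\rho$ be a homomorphism from $H$ to a finite group. A period $N$ of $\rho\circ u$ is a period of $\rho\circ D_gu$ for every $g$. The closure of $N$ in $\wh G$ is open and normal, so it contains $\gamma_n'$ for large $n$, and then $\rho(h_n)=1$. Hence $(h_n)$ is a null sequence.
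\end{proof}

\section{The homotopy of full solenoids}\label{sec:solenoids}

Let $(X,\ast)$ be unloopable, with fundamental group $G$ acting on the left of the universal cover $(\wt X,\ast)$. Put $X_N=N\backslash\wt X$. Normal subgroups are cofinal among finite-index subgroups, so $\wh X=\varprojlim_{N\nfidx G}X_N$. Let $p_N\from\wh X\to X_N$ be the projection. Following McCord \cite{McCord}, define
\[ \Pi\from\wh G\times\wt X\to\wh X,\qquad p_N\Pi(\gamma,z)=\gamma_N\cdot Nz, \]
where $\gamma_N$ is the image of $\gamma$ in the deck group $G/N$. Give $\wh G\times\wt X$ the basepoint $o=(1,\ast)$ and the free right action
\[ (\gamma,z)\cdot g=(\gamma g,g^{-1}z). \]
Let $\wt U\subseteq\wt X$ be a sheet over a connected, evenly covered open set $U\subseteq X$. The part of $X_N$ over $U$ is $G/N\times\wt U$. Passing to the limit, $\Pi$ maps $\wh G\times\wt U$ homeomorphically onto the part of $\wh X$ over $U$. Therefore $\Pi$ is a covering map whose fibers are the $G$-orbits, and any two lifts of a map through $\Pi$ differ by a locally constant $G$-valued function.

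Throughout this section $(Y,\ast)$ is a second unloopable space, with fundamental group $H$. A \emph{lift} of $f\from\wh X\to\wh Y$ is a continuous map $\wt f\from\wh G\times\wt X\to\wh H\times\wt Y$ with $\Pi\wt f=f\Pi$ and $\wt f(o)=o$.

\begin{lemma}\label{lem:lift}
Every pointed map $f\from\wh X\to\wh Y$ has a lift.
\end{lemma}

\begin{proof}
Partition $\wh G\times\{\ast\}$ into finitely many clopen sets, each sent by $f\Pi$ into an evenly covered open set. Choosing sheets defines $\wt f$ continuously on $\wh G\times\{\ast\}$, with $\wt f(o)=o$. Since $\wt X$ is simply connected and locally path-connected, $\wt f$ extends uniquely to a continuous lift on each slice $\{\gamma\}\times\wt X$.

For fixed $z$, homotopy lifting along a path from $\ast$ to $z$ shows that $\wt f(\cdot,z)$ is continuous. So each point $(\gamma,z)$ has a neighborhood $K\times U$, with $U$ path-connected, such that $f\Pi(K\times U)$ lies in an evenly covered open set and $\wt f(K\times\{z\})$ lies in one sheet over that set. Then $\wt f(K\times U)$ lies in the same sheet, so $\wt f$ is continuous on $K\times U$.
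\end{proof}

A lift $\wt f$ has an \emph{associated map} $u\from G\to H$, defined by $\wt f(o\cdot g)=o\cdot u(g)$.

\begin{lemma}\label{lem:associated}
The associated map $u$ is solenoidal. In terms of its cocycle $c$ and completion $\varphi$, the lift has the form $\wt f(\gamma,z)=(\varphi(\gamma),F(\gamma,z))$, where
\begin{equation}\label{eq:equivariance}
F(\gamma,gz)=c(\gamma,g)\,F(\gamma g,z).
\end{equation}
The equivalence class of $u$ depends only on the pointed homotopy class of $f$, and each member of this class is associated to exactly one lift of $f$.
\end{lemma}

\begin{proof}
For $g\in G$, the maps $\xi\mapsto\wt f(\xi\cdot g)$ and $\wt f$ both lift $f\Pi$. As $\wt X$ is connected, there is a locally constant function $c(\cdot,g)\from\wh G\to H$ with
\begin{equation}\label{eq:deck}
\wt f((\gamma,z)\cdot g)=\wt f(\gamma,z)\cdot c(\gamma,g).
\end{equation}
Evaluating at $o\cdot x$ gives $u(xg)=u(x)c(x,g)$. So (S1) holds and $c$ is the cocycle of $u$. The first coordinate of $\wt f(\gamma,z)$ is a continuous function $\varphi(\gamma)$ of $\gamma$ alone, because $\wh H$ is totally disconnected. It agrees with $u$ on $G$, which gives (S2). Equation \eqref{eq:equivariance} is the second coordinate of \eqref{eq:deck}, with $gz$ in place of $z$.

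The lifts of $f$ are the maps $\wt f(\gamma,z)\cdot b(\gamma)$, where $b\from\wh G\to H$ is locally constant and $b(1)=1$. The associated map of such a lift is $x\mapsto u(x)b(x)$. By Lemma~\ref{lem:category}, these run exactly once through the class of $u$. Finally, a pointed homotopy of $f$ lifts to a homotopy of $\wt f$. Each point $o\cdot g$ lies over the basepoint, so its track is constant and $u$ does not change.
\end{proof}

Write $C([f])\in\Sol(G,H)$ for the class of $u$. A composite of lifts is a lift of the composite, so $C$ is a functor.

A map $a\from X\to Y$ induces a map $\wh a\from\wh X\to\wh Y$. Its lift is the product of the completion of $a_*$ with $\wt a\from\wt X\to\wt Y$, so $C([\wh a])=[a_*]$. This construction respects composition and pointed homotopies. By cofinality it takes a finite covering $X_N\to X$ to a homeomorphism. Thus a map $a\from X_N\to Y$ gives a \emph{limit map} $\wh X\cong\wh{X_N}\to\wh Y$, whose image under $C$ is the algebraic class of $a_*\from N\to H$. In particular, on limit maps $C$ agrees with the homomorphism of \cite{BS}.

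\begin{theorem}\label{thm:classification}
Suppose $X$ has the pointed homotopy type of a CW complex and $Y$ is aspherical. Then $C$ is a bijection from the set of pointed homotopy classes of maps $\wh X\to\wh Y$ to $\Sol(G,H)$. The algebraic classes correspond to the classes of limit maps. In particular, for every aspherical $X$,
\[ \HMod(\wh X,\ast)\cong\Aut_{\Sol}(G). \]
\end{theorem}

\begin{proof}
By the preceding paragraph, we may assume that $X$ and $Y$ are CW complexes based at vertices. Fix a contraction of $\wt Y$ that fixes $\ast$. Coning with this contraction extends any continuous map $\wh G\times S^{n-1}\to\wt Y$ over $\wh G\times D^n$.

Let $u$ be a solenoidal map with cocycle $c$ and completion $\varphi$. We build a map $F\from\wh G\times\wt X\to\wt Y$ satisfying \eqref{eq:equivariance} by induction on the skeleta of $\wt X$. Choose one cell from each $G$-orbit, including the vertex $\ast$. Put $F(\gamma,z)=\ast$ for each chosen vertex $z$. For a chosen $n$-cell $e$ with $n\geq1$, extend $F$ over $\wh G\times e$ by coning, and then define $F$ on $\wh G\times ge$ by \eqref{eq:equivariance}. This is unambiguous because $G$ permutes the cells freely, and it agrees with the previous stage on the boundary of $ge$. By \eqref{eq:cocycle}, equation \eqref{eq:equivariance} then holds on the whole $n$-skeleton. The resulting $F$ is continuous: since $\wh G$ is compact Hausdorff, continuity can be tested on its products with the closed cells.

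By \eqref{eq:cocycle} and \eqref{eq:equivariance}, the map $\wt f=(\varphi,F)$ satisfies \eqref{eq:deck}. It therefore descends to a pointed map $f\from\wh X\to\wh Y$, and its associated map is $c(1,\cdot)=u$. This proves surjectivity.

Suppose $C([f_0])=C([f_1])$. By Lemma~\ref{lem:associated}, there are lifts $(\varphi,F_0)$ and $(\varphi,F_1)$ with the same associated map, hence the same cocycle. The same induction, applied to the cells $e\times(0,1)$ of $\wt X\times[0,1]$, gives a homotopy $F_t$ through maps satisfying \eqref{eq:equivariance}. Because the contraction fixes $\ast$, we have $F_t(1,\ast)=\ast$. So $(\varphi,F_t)$ descends to a pointed homotopy from $f_0$ to $f_1$.

Finally, since $Y$ is aspherical, each homomorphism $N\to H$ with $N\nfidx G$ is induced by a map $X_N\to Y$. So every algebraic class comes from a limit map.
\end{proof}

\begin{theorem}\label{thm:main}
Let $(X,\ast)$ be an unloopable space whose fundamental group $G$ is finitely generated or, more generally, does not have countable cofinality. Then $C$ is a homomorphism $\HMod(\wh X,\ast)\to\Comm(G)$, and it is an isomorphism whenever $X$ is aspherical.
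\end{theorem}

\begin{proof}
The functor $C$ gives a homomorphism $\HMod(\wh X,\ast)\to\Aut_{\Sol}(G)$. By Theorem~\ref{thm:classification}, it is bijective for aspherical $X$. By Propositions~\ref{prop:comm} and~\ref{prop:obstruction}, $\Aut_{\Sol}(G)=\Comm(G)$.
\end{proof}

By Theorem~\ref{thm:classification}, the conclusion of Theorem~\ref{thm:main} holds for a group $G$ precisely when $G$ is rigid.

\section{Uniform notions}\label{sec:uniform}

Let $X$ be a connected CW complex. Each $X_N$ is paracompact and Hausdorff, so its open covers form a base for a uniformity, the \emph{fine uniformity}. Give $\wh X$ the inverse limit uniformity. Explicitly, a cover of $\wh X$ is \emph{uniform} if it is refined by $p_N^{-1}\mathcal U$ for some $N\nfidx G$ and some open cover $\mathcal U$ of $X_N$. A map is \emph{uniformly continuous} if it pulls uniform covers back to uniform covers.

\begin{lemma}\label{lem:uniform}
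Let $X$ and $Y$ be connected CW complexes. If $f\from\wh X\to\wh Y$ is pointed and uniformly continuous, then $C([f])$ is algebraic.
\end{lemma}

\begin{proof}
Take an open star refinement of the cover of $Y$ by open sets that are evenly covered by $\wt Y$, and pass to path components. This gives a cover $\mathcal V$ by path-connected open sets in which the union of any two intersecting members lies in an evenly covered set. Let $R\subseteq\wt Y\times\wt Y$ be the union of the sets $\wt V\times\wt V$, where $\wt V$ runs over the sheets over members of $\mathcal V$. Then $R$ is open and invariant under the diagonal action of $H$. Moreover,
\begin{equation}\label{eq:unique}
\text{for any $y,y'\in\wt Y$, at most one $h\in H$ satisfies $(hy,y')\in R$.}
\end{equation}
Indeed, the union of two such sheets through $y'$ is connected and lies over an evenly covered set, so it projects injectively to $Y$.

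Let $(\varphi,F)$ be a lift of $f$, with associated map $u$. By uniform continuity there is $N\nfidx G$ such that the composite $\wh X\to\wh Y\to Y$ sends each fiber of $p_N$ into a member of $\mathcal V$. For $n\in N$ and $z\in\wt X$, the points $\Pi(1,z)$ and $\Pi(1,nz)$ lie in one fiber of $p_N$. So there is an element $\phi(n)\in H$ with
\[ \bigl(\phi(n)F(1,z),\,F(1,nz)\bigr)\in R. \]
It does not depend on $z$, by \eqref{eq:unique}, the openness of $R$, and the connectedness of $\wt X$.

By continuity of $F(\cdot,\ast)$, there is $N'\fidx N$ such that the points $y_g=F(g,\ast)$, for $g\in N'$, all lie in one sheet $\wt V$. Let $n,g\in N'$ and take $z=g\ast$. By \eqref{eq:equivariance} we have $F(1,g\ast)=u(g)y_g$, so
\[ \bigl(\phi(n)u(g)y_g,\ u(ng)y_{ng}\bigr)\in R. \]
Also $(u(ng)y_g,u(ng)y_{ng})\in R$, by invariance. Now \eqref{eq:unique} gives $u(ng)=\phi(n)u(g)$. Setting $g=1$ shows that $\phi=u$ on $N'$. Hence $u|_{N'}$ is a homomorphism.
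\end{proof}

\begin{theorem}\label{thm:uniform}
Let $X$ be an aspherical CW complex with arbitrary fundamental group $G$. The classes in $\HMod(\wh X,\ast)$ that contain a uniformly continuous map form a subgroup, which $C$ carries isomorphically onto $\Comm(G)$.
\end{theorem}

\begin{proof}
A limit map is uniformly continuous, since each of its coordinates factors through some $p_N$. So by Lemma~\ref{lem:uniform} and Theorem~\ref{thm:classification}, a class contains a uniformly continuous map if and only if its image under $C$ is algebraic. Apply Proposition~\ref{prop:comm}.
\end{proof}

\section{Exotic maps}\label{sec:exotic}

\subsection{The exact hypotheses}
We now show that Proposition~\ref{prop:obstruction} lists the only restrictions on the source, and the only restriction on the target, of an exotic map.

\begin{proposition}\label{prop:source}
Suppose $G$ has countable cofinality and $\wh G$ is infinite. Then there is a $\QQ G$-module $V$ such that $H=V\rtimes G$ is not rigid and there is an exotic solenoidal map $G\to H$.
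\end{proposition}

\begin{proof}
Write $G$ as an increasing union of proper subgroups $L_n$, and choose $N_n\nfidx G$ with $[G:N_n]\to\infty$. Let $V$ be the rational vector space with basis $\bigsqcup_n (G/L_n\times G/N_n)$, with $G$ acting diagonally. Put
\[ w(x)=\sum_n\bigl([xL_n,N_n]-[L_n,N_n]\bigr)\in V. \]
The sum is finite because $x\in L_n$ for large $n$. We have
\[ d_g(x):=x^{-1}\bigl(w(xg)-w(x)\bigr)=\sum_{n\,:\,g\notin L_n}\bigl([gL_n,x^{-1}N_n]-[L_n,x^{-1}N_n]\bigr). \]
So $d_g$ is periodic, and if $g\notin L_n$ then every period of $d_g$ lies in $N_n$. In particular, the functions $d_g$ have no common period.

Define mutually inverse bijections of $H$ by $u_\pm(a,x)=(a\pm w(x),x)$. Then
\[ D_{(a',g)}u_\pm(a,x)=(a'\pm d_g(x),g), \]
so (S1) holds. Condition (S2) holds because the divisible group $V$ dies in every finite quotient of $H$. By Lemma~\ref{lem:algebraic}(3), both $u_+$ and its restriction to $G$ are exotic.
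\end{proof}

Let $F_\infty$ be the free group on $s_0,s_1,\dots$, and let $e_n\from F_\infty\to\{0,1\}$ be the parity of the exponent sum of $s_n$.

\begin{lemma}\label{lem:free}
Let $(h_n)_{n\geq1}$ be a null sequence in $H$ and let $k_0,k_1,\ldots\in H$. There is a unique function $u\from F_\infty\to H$ with
\[ u(1)=1,\qquad D_{s_0}u(x)=k_0,\qquad D_{s_n}u(x)=k_nh_n^{e_n(x)}\quad(n\geq1), \]
and it is an exotic solenoidal map.
\end{lemma}

\begin{proof}
The function exists and is unique because the Cayley graph of $F_\infty$ is a tree. It satisfies (S1) by \eqref{eq:product}. If $\rho$ maps $H$ to a finite group, then all but finitely many of the functions $D_{s_n}(\rho\circ u)$ are constant. So the derivatives of $\rho\circ u$ have a common period. By Lemma~\ref{lem:algebraic}(1), $\rho\circ u$ is a solenoidal map to a finite group, hence periodic. This gives (S2). A common period of the derivatives of $u$ would lie in $\bigcap_{n\geq1}e_n^{-1}(0)$, which has infinite index. So $u$ is exotic.
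\end{proof}

\begin{theorem}\label{thm:exact}\leavevmode
\begin{enumerate}
\item Fix $G$. All maps $\wh{BG}\to\wh{BH}$, for all groups $H$, are homotopic to limit maps if and only if $\wh G$ is finite or $G$ does not have countable cofinality.
\item Fix $H$. All maps $\wh{BG}\to\wh{BH}$, for all groups $G$, are homotopic to limit maps if and only if $H$ has no null sequence.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:classification}, the question in each case is whether exotic solenoidal maps exist. The stated conditions are sufficient by Proposition~\ref{prop:obstruction}. They are necessary by Proposition~\ref{prop:source} and Lemma~\ref{lem:free}, respectively.
\end{proof}

\subsection{Abelian, nilpotent, and free groups}
A subgroup $A\leq G$ is \emph{dense} if $AN=G$ for every $N\nfidx G$.

\begin{proposition}\label{prop:shear}
Suppose $G$ is countable, has no dense finitely generated subgroup, and has center of infinite exponent. Then $\Comm(G)$ has index at least $2^{\aleph_0}$ in $\Aut_{\Sol}(G)$.
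\end{proposition}

\begin{proof}
Each finitely generated subgroup lies in finite-index subgroups of arbitrarily large index. Otherwise its closure in $\wh G$ would be open, and adding finitely many generators would make it dense.

Enumerate $G=\{g_1,g_2,\dots\}$. We choose elements $a_n,t_n$ and subgroups $L_n\fidx G$ inductively. Put $K_n=\bigcap_{m<n}L_m$, with $K_1=G$, and $k_n=\max\{n,[G:K_n]\}$. Let $a_n\neq1$ be the $(k_n!)$th power of a central element. It lies in every subgroup of index at most $k_n$, and in particular in $K_n$. Choose $L_n$ of index greater than $k_n$ containing $g_1,\dots,g_n$, $a_1,\dots,a_n$, and $t_1,\dots,t_{n-1}$. Then choose $t_n\in K_n\smallsetminus L_n$. By construction, $(a_n)$ is a null sequence, $a_m\in L_n$ for all $m$ and $n$, and $t_m\in L_n$ exactly when $m\neq n$.

Let $b_n$ be the indicator function of $G\smallsetminus L_n$. For $\epsilon\in\ZZ^{\NN}$ put
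\[ u_\epsilon(x)=x\prod_na_n^{\epsilon_nb_n(x)},\qquad\text{so that}\qquad D_gu_\epsilon(x)=g\prod_{n\,:\,g\notin L_n}a_n^{\epsilon_n(b_n(xg)-b_n(x))}. \]
Both products are finite. The second formula gives (S1), and (S2) holds because $(a_n)$ is a null sequence. Since $b_n\circ u_\epsilon=b_n$, we have $u_\epsilon\circ u_{\epsilon'}=u_{\epsilon+\epsilon'}$. This defines a homomorphism $\ZZ^{\NN}\to\Aut_{\Sol}(G)$.

Suppose $\epsilon_n=\pm1$, and let $N$ be a period of
\[ D_{t_n}u_\epsilon(x)=t_na_n^{\pm(b_n(xt_n)-b_n(x))}. \]
This function differs from $t_n$ at $x=1$, hence on all of $N$. Therefore $N\subseteq L_n\cup L_nt_n^{-1}$, and so $2[G:N]\geq[G:L_n]>n$. It follows that $u_\epsilon$ is exotic whenever $\epsilon_n=\pm1$ for infinitely many $n$. Thus sequences in $\{0,1\}^{\NN}$ that differ in infinitely many places give different cosets of $\Comm(G)$.
\end{proof}

\begin{example}\label{ex:rationals}
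Let $G\leq\QQ$ consist of the rationals with squarefree denominator. The mapping telescope $X$ of circle maps of degrees $2,3,5,7,\dots$ is a locally finite $2$-dimensional $K(G,1)$. The subgroups $mG$ have finite index, and every homomorphism between subgroups of $\QQ$ is multiplication by a rational number. Hence $\Comm(G)\cong\QQ^\times$. A finitely generated subgroup of $G$ lies in the proper subgroup $pG$ for all large primes $p$, so it is not dense. By Proposition~\ref{prop:shear}, $\HMod(\wh X,\ast)$ is uncountable. It is therefore not even abstractly isomorphic to $\Comm(G)$.
\end{example}

\begin{example}
The homomorphism to $\Comm(G)$ can also cease to exist. Let $G=\bigoplus_{p\text{ odd}}\mathbb F_p$, so that $\Comm(G)=\prod\mathbb F_p^\times/\bigoplus\mathbb F_p^\times$ is abelian. Any coordinatewise permutation of $G$ that fixes $0$ is solenoidal. Let $\sigma$ double each coordinate and let $\tau$ invert each nonzero coordinate. Then $\sigma\tau\sigma^{-1}\tau^{-1}=\sigma^2$ is a nontrivial commensuration. So no homomorphism $\HMod(\wh{BG},\ast)\to\Comm(G)$ restricts to the identity on $\Comm(G)$.
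\end{example}

\begin{theorem}\label{thm:classes}
Let $G$ be a countable group.
\begin{enumerate}
\item If $G$ is abelian, it is rigid if and only if it has finite exponent or has a dense finitely generated subgroup.
\item If $G$ is torsion-free nilpotent, it is rigid if and only if it has a dense finitely generated subgroup.
\item If $G$ is free, it is rigid if and only if it is finitely generated.
\end{enumerate}
\end{theorem}

\begin{proof}
Necessity in (1) and (2) follows from Proposition~\ref{prop:shear}.

Let $G$ be abelian of finite exponent. A classical Baire argument shows that $G$ has no null sequence $(h_m)$. Indeed, every character of $G$ has finite image, so the compact dual group would be the increasing union of the closed subgroups $\{\chi\mid\chi(h_m)=1\text{ for }m\geq n\}$. One of them is open, hence of finite index, and so a later one is the whole dual. This contradicts $h_m\neq1$. By Proposition~\ref{prop:obstruction}, $G$ is rigid.

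Next let $G$ be abelian or torsion-free nilpotent, with a dense finitely generated subgroup $A$. Let $u\from G\to G$ be solenoidal, and let $N$ be a common period of its derivatives along a finite generating set of $A$. The subgroup $B=\{g\mid D_gu\text{ has period }N\}$ contains $A$. We claim that $B=G$, so that $u$ is algebraic. Since $G$ is nilpotent, it is enough to show that any $g$ normalizing $B$ lies in $B$. As $G=BN$, we may assume $g\in N$.

Fix $x\in G$, and put $h=D_gu(x)$ and $\alpha(a)=D_au(x)$. By \eqref{eq:product}, $\alpha$ is a homomorphism on $B\cap N$. For $a\in B\cap N$, applying \eqref{eq:product} to $ag=g(g^{-1}ag)$ gives
\[ D_gu(xa)=\alpha(a)^{-1}\,h\,\alpha(g^{-1}ag). \]
If $G$ is abelian, the right side is $h$. If $G$ is torsion-free nilpotent, use periodicity to find $m\geq1$ with $D_gu(xa^m)=h$. Then $\alpha(a)^m=(h\alpha(g^{-1}ag)h^{-1})^m$. Roots in $G$ are unique, so the right side is again $h$. Thus $D_gu$ is invariant under right multiplication by $B\cap N$. If $N'\leq N$ is a period of $D_gu$, then $N=(B\cap N)N'$ by density. So $N$ is a period of $D_gu$, that is, $g\in B$. This proves (1) and (2).

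In (3), sufficiency follows from Proposition~\ref{prop:obstruction}. For necessity, let $u_\pm\from F_\infty\to F_\infty$ be the exotic maps given by Lemma~\ref{lem:free} for $k_n=s_n$ and $h_n=s_0^{\pm n!}$. Modulo the normal closure of $s_0$ we have $u_\pm(x)\equiv x$, so $e_n\circ u_\pm=e_n$ for $n\geq1$. By \eqref{eq:chain} and \eqref{eq:product}, $D_{s_n}(u_\mp\circ u_\pm)$ is then the constant $s_n$ for every $n\geq0$. So $u_+$ and $u_-$ are mutually inverse.
\end{proof}

\subsection{General countable groups}

\begin{proposition}\label{prop:wreath}
Let $S$ be a countably infinite simple group. The wreath product $G=S\wr\ZZ$ is rigid if and only if $\Aut(S)$ is countable.
\end{proposition}

\begin{proof}
Write $G=B\rtimes\langle t\rangle$ with $B=\bigoplus_{i\in\ZZ}t^iSt^{-i}$. Then $B$ is the intersection of the finite-index subgroups of $G$. Under pointwise convergence $\Aut(S)$ is a Polish group, so it is countable if and only if it is discrete.

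Suppose it is discrete. Choose a nonempty finite set $T\subseteq S\smallsetminus\{1\}$ fixed pointwise only by the identity automorphism. Let $u$ and $v$ represent inverse elements of $\Aut_{\Sol}(G)$. By (S2) and \eqref{eq:product}, the formula $\alpha^u_x(\beta)=D_\beta u(x)$ defines an endomorphism of $B$ for each $x\in G$. Lemma~\ref{lem:category} gives $v(u(x))=xb(x)$ with $b$ periodic. So by \eqref{eq:chain}, $\alpha^v_{u(x)}\circ\alpha^u_x$ is conjugation by $b(x)^{-1}$, an automorphism of $B$. By symmetry every $\alpha^v_y$ is injective. It follows that every $\alpha^u_x$ is an automorphism.

Automorphisms of $B$ permute its simple factors. So if $\alpha^u_x$ and $\alpha^u_y$ agree on $T$, they agree on $S$. A common period of the $D_gu$ for $g\in T\cup\{t\}$ is therefore a common period for $g\in S\cup\{t\}$. This set generates $G$, so $u$ is algebraic.

If $\Aut(S)$ is not discrete, choose automorphisms $\psi_0,\psi_1,\ldots\neq\id$ converging to $\id$. Put $\chi_0=\id$, and put $\chi_i=\psi_n$ when $2^n$ exactly divides $i\neq0$. Let $\chi\in\Aut(B)$ act by $\chi_i$ on the $i$th factor, and define $u_\pm(\beta t^m)=\chi^{\pm1}(\beta)t^m$. These maps are mutually inverse and satisfy (S2). We have $D_tu_\pm=t$ and $D_su_\pm(\beta t^m)=\chi_m^{\pm1}(s)$ for $s\in S$. Each of these functions is periodic. They have no common period, because $\chi_m\neq\id$ for $m\neq0$. So $G$ is not rigid.
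\end{proof}

\begin{corollary}\label{cor:borel}
In the standard Borel space of group structures on $\NN$, the set of rigid groups is not Borel.
\end{corollary}

\begin{proof}
For a linear order $L$ on $\NN$, let $\omega^L$ be the set of finitely supported functions $L\to\{0,1,2,\dots\}$, compared at their largest point of disagreement. If $L$ is a well-order, then so is $\omega^L$, and $\Aut(\omega^L)$ is trivial. Otherwise $L$ has a nonempty final segment $L'$ with no least element. Then $\omega^{L'}$ is a countably infinite dense order. It has uncountably many automorphisms, and they extend to $\omega^L$.

There are explicit Borel constructions that preserve automorphism groups and turn a countable linear order into a countable graph \cite[\S5.5]{Hodges}, and a countable graph into a countably infinite field \cite{MPSS}. Let $k_L$ be the field obtained in this way from $\omega^L$. The group $S_L=\operatorname{PSL}_2(k_L)$ is simple, and its automorphism group is $\operatorname{PGL}_2(k_L)\rtimes\Aut(k_L)$ \cite[Ch.~IV]{Dieudonne}. By Proposition~\ref{prop:wreath}, $S_L\wr\ZZ$ is rigid exactly when $L$ is a well-order. The map $L\mapsto S_L\wr\ZZ$ is Borel, and the set of well-orders is not Borel \cite[Theorem 27.12]{Kechris}.
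\end{proof}

\section{Hilbert manifolds and the mapping class realization}\label{sec:hilbert}

A \emph{Hilbert manifold} is a connected separable metrizable space that is locally homeomorphic to $\ell^2$. Such a space is an ANR, so it is unloopable and has the pointed homotopy type of a CW complex. An \emph{isotopy} of a space $W$ is a level-preserving homeomorphism of $W\times[0,1]$. Put $E=\RR^{\NN}$, based at $0$.

\begin{fact}\label{fact:hilbert}\leavevmode
\begin{enumerate}
\item $E$ is homeomorphic to $\ell^2$ \cite{Anderson}.
\item The product of a connected locally finite simplicial complex with $\ell^2$ is a Hilbert manifold \cite{West}.
\item Every homotopy equivalence between Hilbert manifolds is freely homotopic to a homeomorphism \cite{HS}.
\end{enumerate}
\end{fact}

If the equivalence in (3) is pointed, there is a pointed homeomorphism inducing the same map on $\pi_1$. To obtain it, push the image of the basepoint back along the track of the homotopy, using small translations damped by bump functions in finitely many charts.

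\begin{definition}
A metric space $(W,d)$ with a basepoint and an action of $G$ by homeomorphisms is \emph{absorbing} if there are equivariant homeomorphisms $\theta_t\from W\times W\to W$, for $0<t\leq1$, such that
\begin{enumerate}
\item $\theta_t(\ast,\ast)=\ast$,
\item $\theta_t$ and $\theta_t^{-1}$ are jointly continuous in $t$ and their argument, and
\item $\sup_{w,w'}d(\theta_t(w,w'),w)\to0$ as $t\to0$.
\end{enumerate}
The action need not preserve the metric or the basepoint.
\end{definition}

For a $G$-space $B$, a \emph{fiber homeomorphism} of $B\times W$ is an equivariant homeomorphism $k$ of the form $(b,w)\mapsto(b,k_b(w))$.

\begin{lemma}\label{lem:switch}
If $W$ is absorbing, then every fiber homeomorphism $k$ of $B\times W$ is isotopic to the identity through fiber homeomorphisms. The isotopy fixes each point $(b,\ast)$ that $k$ fixes.
\end{lemma}

\begin{proof}
For fiber homeomorphisms $k$ and $k'$, put $A_0(k,k')=k$ and
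\[ A_t(k,k')_b=\theta_t\circ(k_b\times k'_b)\circ\theta_t^{-1},\qquad 0<t\leq1. \]
Let $\varepsilon(t)$ be the supremum in (3). If $\theta_t^{-1}(w)=(w_1,w_2)$, then
\[ d(w_1,w)\leq\varepsilon(t)\qquad\text{and}\qquad d\bigl(A_t(k,k')_b(w),k_b(w_1)\bigr)\leq\varepsilon(t). \]
So $A_t(k,k')$ is jointly continuous at $t=0$ as well. The same holds for its inverse $A_t(k^{-1},k'^{-1})$. Hence it is an isotopy through fiber homeomorphisms.

Let $\kappa\from W\to W$ be the conjugate by $\theta_1$ of the exchange of factors in $W\times W$. It is equivariant and fixes $\ast$. Acting by $\kappa$ in each fiber, we have $A_1(k,\id)=\kappa A_1(\id,k)\kappa^{-1}$. The isotopy $A_t(k,\id)$ starts at $k$, the isotopy $\kappa A_t(\id,k)\kappa^{-1}$ starts at the identity, and they end at the same map. Both fix $(b,\ast)$ if $k$ does.
\end{proof}

The next lemma is classical, and its first part is the construction of Wong and Renz \cite{Wong,Renz}. We include the proof for completeness.

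\begin{lemma}\label{lem:bundles}
The space $E$, with the trivial action, is absorbing. Every locally trivial bundle with fiber $E$ over a separable metrizable space is trivial.
\end{lemma}

\begin{proof}
Use the metric $d(a,a')=\sum_i2^{-i}\min\{1,|a_i-a_i'|\}$. For integers $n\geq0$, define linear homeomorphisms $E\times E\to E$ by
\[ \mu_n(a,b)=\bigl(a_1,\dots,a_n,\,(-1)^nb_1,\,a_{n+1},\,(-1)^nb_2,\,a_{n+2},\dots\bigr). \]
Group the coordinates after the $n$th into consecutive pairs. Applying the quarter turn $(x,y)\mapsto(y,-x)$ to every pair changes $\mu_n$ into $\mu_{n+1}$. Intermediate rotations define $\mu_r$ for $n\leq r\leq n+1$, and $d(\mu_r(a,b),a)\leq2^{-n}$ in this range. Take $\theta^E_t=\mu_{1/t-1}$.

Given a bundle, choose trivializing open sets $U_1,U_2,\dots$ and closed sets $A_i\subseteq U_i$ whose interiors cover the base. Suppose $\tau$ is a trivialization over an open neighborhood $V$ of $A=A_1\cup\dots\cup A_{i-1}$, and let $\tau_i$ be a trivialization over $U_i$. Over $V\cap U_i$ we have $\tau=k\circ\tau_i$ for a fiber homeomorphism $k$. Lemma~\ref{lem:switch} gives an isotopy $k^t$ from $k^0=\id$ to $k^1=k$. Let $\lambda$ be a continuous $[0,1]$-valued function that is supported in $V$ and equals $1$ on an open neighborhood $V'$ of $A$. Modify $\tau_i$ by composing with $k_b^{\lambda(b)}$ over each $b\in V\cap U_i$. The result is a trivialization over $U_i$ that agrees with $\tau$ over $V'\cap U_i$. We obtain a trivialization over $V'\cup U_i$ that equals $\tau$ over $A$. Continuing inductively, the trivializations stabilize over each $A_i$ and define a global one.
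\end{proof}

\begin{proposition}\label{prop:absorbing}
Let $M$ be an aspherical Hilbert manifold with fundamental group $G$. Its universal cover $Z$, with the deck action, is absorbing for some compatible metric.
\end{proposition}

\begin{proof}
The group $G$ is countable, so $Z$ is a contractible Hilbert manifold. By Fact~\ref{fact:hilbert}, $Z$ is homeomorphic to $E$. Projection to the first factor makes $G\backslash(Z\times Z)\to M$ a bundle with fiber $Z$, which is trivial by Lemma~\ref{lem:bundles}. Pulling a trivialization back to $Z$ gives an equivariant homeomorphism $\tau\from Z\times Z\to Z\times E$ that preserves the first coordinate. After a translation of $E$, we may assume $\tau(\ast,\ast)=(\ast,0)$.

By Fact~\ref{fact:hilbert}, there is a pointed homeomorphism $M\times E\to M$ that induces the same map on $\pi_1$ as the projection. It lifts to a pointed equivariant homeomorphism $\sigma\from Z\times E\to Z$. Give $Z\times E$ a product metric, and let $d$ be its transport to $Z$ by $\sigma$. Define $\theta_t$ to be the composite
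\[ Z\times Z\xrightarrow{\ \tau\ }Z\times E\xrightarrow{\sigma^{-1}\times\id}Z\times E\times E\xrightarrow{\id\times\theta^E_t}Z\times E\xrightarrow{\ \sigma\ }Z. \]
These maps are pointed equivariant homeomorphisms, with the required joint continuity. If $z=\sigma(z_0,a)$, then $\theta_t(z,z')=\sigma(z_0,\theta_t^E(a,b))$ for some $b\in E$. So $d(\theta_t(z,z'),z)\to0$ uniformly as $t\to0$.
\end{proof}

\begin{theorem}\label{thm:odden}
Every finitely generated group $G$ is the fundamental group of an aspherical Hilbert manifold $M$. For each such $M$, both of the maps
\[ \Mod(\wh M,\ast)\longrightarrow\HMod(\wh M,\ast)\xrightarrow{\ C\ }\Comm(G) \]
are isomorphisms.
\end{theorem}

\begin{proof}
A countable group has a locally finite simplicial $K(G,1)$, so $M$ exists by Fact~\ref{fact:hilbert}(2). The map $C$ is an isomorphism by Theorem~\ref{thm:main}. It remains to show that the composite is bijective.

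Let $\phi\from N\to N'$ be an isomorphism between finite-index subgroups of $G$. The covers $M_N$ and $M_{N'}$ are aspherical Hilbert manifolds. So $\phi$ is induced by a pointed homotopy equivalence between them, and hence by a pointed homeomorphism. The resulting limit map $\wh M\cong\wh{M_N}\to\wh{M_{N'}}\cong\wh M$ is a pointed homeomorphism that $C$ sends to $[\phi]$. This proves surjectivity.

Let $f$ be a pointed homeomorphism of $\wh M$ with $C([f])=1$, and write $Z=\wt M$. By Lemma~\ref{lem:associated}, $f$ and $f^{-1}$ have lifts to $\wh G\times Z$ with associated map $\id_G$. By the uniqueness in that lemma, these lifts are mutually inverse. The completion of $\id_G$ is the identity, and its cocycle is $c(\gamma,g)=g$. So the lift $\wt f$ preserves the first coordinate and commutes with the action of $G$. In other words, it is a fiber homeomorphism of $\wh G\times Z$, where $g$ acts on $\wh G$ by $\gamma\mapsto\gamma g^{-1}$. By Proposition~\ref{prop:absorbing} and Lemma~\ref{lem:switch}, $\wt f$ is equivariantly isotopic to the identity by an isotopy fixing $o$. This isotopy descends to a pointed isotopy of $\wh M$ from $f$ to the identity.
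\end{proof}

\end{document}
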